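\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ch}{Ch}
\newcommand{\e}{\mathbf e}

\title{Ricci-flat spaces of least dimension associated with\\
the Navier--Stokes and Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dryuma associated with the Navier--Stokes system a metric in fourteen dimensions
which is Ricci-flat precisely on its solutions. We construct such a metric in
eight dimensions, and we prove matching lower bounds for metrics that depend
locally and faithfully on the flow. For the Euler equations the least dimension
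is eight, with no assumption of symmetry. For every positive viscosity the least
dimension is again eight, among the constructions that commute with translations
and rotations. It is attained by a Galilean-invariant metric in which the paths of
the fluid particles are geodesics. As an application we obtain an obstruction, in
every dimension, to an exact local correspondence between the Navier--Stokes
equations and Lorentzian vacuum metrics.
\end{abstract}

\section{Introduction}

The velocity $u=(u^1,u^2,u^3)$ and the pressure $p$ of an incompressible fluid of
viscosity $\mu\ge0$ are functions of $z=(t,x^1,x^2,x^3)$ subject to
\begin{equation}
N:=u_t+(u\cdot\nabla)u-\mu\Delta u+\nabla p=0,\qquad \dv u=0 .
\label{eq:ns}
\end{equation}
These are the Navier--Stokes equations for $\mu>0$ and the Euler equations for
$\mu=0$.

Dryuma \cite{D12,D26} found a $14$-dimensional metric, built from $u$, $p$ and
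their spatial derivatives, whose Ricci tensor vanishes exactly when \eqref{eq:ns}
holds. It comes from the Riemann extension \cite{PW} of a connection in seven
dimensions: those of space-time, and one more for each momentum equation. We know
of no smaller exact construction; the six-dimensional metric of \cite{D26}
concerns the condition of incompressibility. There is also the five-dimensional
Lorentzian metric of Bredberg, Keeler, Lysov and Strominger \cite{BKLS}, but it is
Ricci-flat only up to a finite order of a long-wave expansion. When the expansion
is continued, the fluid equations acquire corrections \cite{CMST}.

To ask for the least dimension we need three definitions. A \emph{local
construction} of dimension $n$ assigns to the fields $(u,p)$ a pseudo-Riemannian
metric $g[u,p]$ in coordinates $(z,y)$, where $y$ ranges over a connected open set
$Y\subset\mathbb R^{n-4}$. The components of the metric are real-analytic
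functions of $z$, $y$ and finitely many derivatives of $(u,p)$ at $z$. They are
defined at least near the state of rest $u=0$, $p=0$, and $\Ric g[u,p]=0$ whenever
\eqref{eq:ns} holds.

A fixed Ricci-flat metric, written in coordinates that depend on the flow, is a
local construction which says nothing about the fluid. To exclude such examples,
fix an analytic solution and consider the linear system
\begin{equation}
(u',p')\ \text{solves the linearization of \eqref{eq:ns}},\qquad
\partial_yu'=\partial_yp'=0,\qquad g'=L_Zg .
\label{eq:inv}
\end{equation}
Here $g'$ is the variation of the metric caused by $(u',p')$, and $Z(z,y)$ is an
unknown vector field. Its solutions are the variations of the flow that leave the
geometry unchanged. Let $d(l)$ be the number of derivatives of order at most $l$ of
$(u',p',Z)$ that are linearly independent, over the meromorphic functions, modulo
all differential consequences of \eqref{eq:inv}. The construction is
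\emph{faithful} if $d(l)=O(l^2)$ for every analytic solution, near every point. In
the language of E.~Cartan, the general solution of \eqref{eq:ns} depends on
functions of three variables, and a faithful construction loses none of them. This
way of counting goes back to Einstein; see \cite{LP}.

Finally, a construction is \emph{invariant} if it does not involve $z$ explicitly
and commutes with rotations. The latter means that $SO(3)$ acts on $Y\ni0$ through
a linear representation $\rho$, and that
$(t,x,y)\mapsto(t,Rx,\rho(R)y)$ carries the metric of any fields to the metric of
the rotated fields.

In Sections 2--4 we give two faithful constructions of dimension eight, the second
of them invariant. In Section 5 we show that for $\mu=0$ every faithful
construction has dimension at least eight. In Section 6 we show the same for
$\mu>0$ and invariant constructions. The lower bounds assume nothing about the
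signature, the number of derivatives or the form of the metric.

\section{The 8-dimensional Ricci-flat metric}

The indices $i,j,k,l$ run from $1$ to $3$. Put
\[
U=\partial_t+u^i\partial_i,\qquad \theta^i=dx^i-u^i\,dt,\qquad P^i_j=\partial_ju^i,
\]
and introduce the constant matrices
\[
m=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},\qquad
X_0=\begin{pmatrix}0&1&0\\0&0&-1\\0&0&0\end{pmatrix},\qquad X_1=X_0^{T}.
\]
We write $h=m_{ij}\theta^i\theta^j=2\theta^1\theta^3+(\theta^2)^2$ and
$\sigma=\frac12(P+mP^Tm)$.

\begin{theorem}\label{th:8}
In the coordinates $(t,x^i,y_0,y_i)$ consider the metric
\begin{equation}
ds^2=2\,dt\,dy_0+2\,dx^idy_i-2(y_0+u^iy_i)\,h-4y_iX^i_j\,\theta^jdt-2y_iG^i\,dt^2,
\label{eq:8d}
\end{equation}
where
\[
X=\sigma-P+X_0-\tfrac14\tr(\sigma^2)\,X_1,\qquad
G^i=\partial_ip-\mu\Delta u^i+m_{ik}\,\partial_jX^j_k .
\]
For arbitrary smooth $u$ and $p$ its Ricci tensor is
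\begin{equation}
\Ric=2(\dv u)\,h-4m_{ij}N^i\theta^jdt+2\bigl(\dv N-U(\dv u)\bigr)dt^2 .
\label{eq:ric8}
\end{equation}
In particular, \eqref{eq:8d} is Ricci-flat if and only if $(u,p)$ solves
\eqref{eq:ns}.
\end{theorem}

\begin{proof}
The Riemann extension of a torsion-free connection $\Gamma$ is the metric
$2\,dz^ady_a-2y_c\Gamma^c_{ab}dz^adz^b$. Its Ricci tensor is twice the symmetric
part of the Ricci tensor of $\Gamma$. Its curvature components $R^d{}_{cab}$ with
all indices in the base are those of $\Gamma$. For both facts see
\cite{PW} and \cite[Sections 4 and 5]{CGGV}.

Let $\gamma$ be a constant, $X$ any matrix function and $G$ any spatial vector
field. Consider the connection on space-time given by
\begin{equation}
\Gamma^c_{ab}\,dz^adz^b\,\partial_c
=\gamma\,h\,U+\bigl(2X^i_j\,\theta^jdt+G^idt^2\bigr)\partial_i .
\label{eq:conn}
\end{equation}
Put $\Sigma=P+X$ and $b=u_t+(u\cdot\nabla)u+G$. Then
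$[\partial_j,U]=P\partial_j$ and
\[
\nabla_{\partial_j}\partial_k=\gamma m_{jk}U,\quad
\nabla_U\partial_j=X\partial_j,\quad
\nabla_{\partial_j}U=\Sigma\partial_j,\quad \nabla_UU=b .
\]
The curvature is therefore
\begin{equation}
\begin{aligned}
R(\partial_i,\partial_j)\partial_k&=\gamma(m_{jk}\Sigma\partial_i-m_{ik}\Sigma\partial_j),\\
R(\partial_j,U)\partial_k&=(\partial_jX^l_k-\gamma m_{jk}b^l)\partial_l
 +\gamma\bigl((mX)_{jk}-(mP)_{kj}\bigr)U,\\
R(\partial_i,\partial_j)U&=(\partial_i\Sigma^l_j-\partial_j\Sigma^l_i)\partial_l
 +\gamma\bigl((m\Sigma)_{ij}-(m\Sigma)_{ji}\bigr)U,\\
R(\partial_j,U)U&=(\partial_jb^l)\partial_l-\bigl(U(\Sigma)+\Sigma^2\bigr)\partial_j
 +\gamma(mb)_jU .
\end{aligned}
\label{eq:curv}
\end{equation}
Taking traces with the dual coframe $(dt,\theta^i)$ gives
\begin{equation}
\begin{aligned}
\Ric(\partial_j,\partial_k)&=\gamma\bigl(m_{jk}\tr\Sigma-(mX)_{jk}-(mX)_{kj}\bigr),\\
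\Ric(U,\partial_k)&=\partial_jX^j_k-\gamma(mb)_k,\\
\Ric(\partial_k,U)&=\Ric(U,\partial_k)-\partial_k\tr X,\\
\Ric(U,U)&=\dv b-U(\tr\Sigma)-\tr\Sigma^2 .
\end{aligned}
\label{eq:ricconn}
\end{equation}

The metric \eqref{eq:8d} is the Riemann extension of \eqref{eq:conn} with
$\gamma=1$ and with $X$, $G$ as in the statement. The matrix $m\sigma$ is
symmetric, while $m(\sigma-P)$, $mX_0$ and $mX_1$ are skew. Hence $mX$ is skew,
$\tr X=0$ and $\tr\Sigma=\dv u$. Moreover
$\Sigma=\sigma+X_0-\frac14\tr(\sigma^2)X_1$, and
\[
\tr\sigma X_0=\tr\sigma X_1=\tr X_0^2=\tr X_1^2=0,\qquad \tr X_0X_1=2 .
\]
It follows that $\tr\Sigma^2=0$. Finally $b^i=N^i+m_{ik}\partial_jX^j_k$ and
$m^2=1$, so $\Ric(U,\partial_k)=-(mN)_k$. Since $Xm$ is skew, $\dv b=\dv N$. This
proves \eqref{eq:ric8}.
\end{proof}

The use of a Riemann extension is Dryuma's idea, and the force is placed in
$\Gamma^i_{tt}$ as in Cartan's form of Newtonian gravity. Like Dryuma's metric,
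\eqref{eq:8d} is polynomial in the fields and their spatial derivatives, is affine
in the dual coordinates, and contains no time derivative. The six dimensions are
saved by the term $hU$, whose curvature yields all three components of the
acceleration at once.

\section{A Galilean-invariant metric and its geodesics}

The matrices $m$, $X_0$, $X_1$ single out directions in space. The next metric
does not. We write $|y|^2=y_1^2+y_2^2+y_3^2$.

\begin{theorem}\label{th:gal}
The metric
\begin{equation}
\begin{aligned}
ds^2={}&2\,dt\,dy_0+2\,dx^idy_i+4y_i\,\partial_ju^i\,\theta^jdt
 +2y_i(\mu\Delta u^i-\partial_ip)\,dt^2\\
&+(y_0+u^iy_i)\bigl(N^jy_j+|y|^2\dv u\bigr)dt^2
\end{aligned}
\label{eq:gal}
\end{equation}
commutes with the Galilei group acting on $T^*\mathbb R^4$. It is Ricci-flat if
and only if $(u,p)$ solves \eqref{eq:ns}. In that case the world lines of the fluid
particles, placed in $\{y=0\}$, are null geodesics with affine parameter $t$.
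\end{theorem}

\begin{proof}
All the ingredients of \eqref{eq:gal} are Galilean tensors. For any metric
$2\,dz^ady_a+B_{ab}(z,y)dz^adz^b$, the formulas of \cite[Section 4]{CGGV} give
$\Ric(\partial_{y_a},\partial_b)=\frac12\partial_{y_a}\partial_{y_c}B_{cb}$. Thus
\[
\Ric(\partial_{y_j},\partial_t)=\tfrac12N^j+y_j\dv u,
\]
and Ricci-flatness implies \eqref{eq:ns}.

Conversely, on a solution the second line of \eqref{eq:gal} vanishes. The first
line is the Riemann extension of \eqref{eq:conn} with $\gamma=0$, $X=-P$ and
$G=\nabla p-\mu\Delta u$. Here $\Sigma=0$, $b=N=0$, $\tr X=0$ and
$\partial_jX^j_k=-\partial_k\dv u=0$, so \eqref{eq:ricconn} vanishes. The zero
section is totally null. It is totally geodesic, being the fixed set of the map
$y\mapsto-y$, which takes $g$ to $-g$. Its induced connection is
\eqref{eq:conn}, and $\nabla_UU=0$.
\end{proof}

Unlike \eqref{eq:8d}, this metric contains the left-hand sides of \eqref{eq:ns}
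explicitly. They serve only to make Ricci-flatness imply the equations. The
geometry on solutions is that of the first line, for which
$R(\partial_j,U)\partial_k=-(\partial_j\partial_ku^l)\partial_l$ in the base.

\section{Characteristics and faithfulness}

\begin{theorem}\label{th:faith}
The constructions \eqref{eq:8d} and \eqref{eq:gal} are faithful for every
$\mu\ge0$.
\end{theorem}

We first recall some standard algebra \cite[Appendix D]{HTT}. Let $\mathbb K$ be
the field of germs of meromorphic functions of $(z,y)$ at a point, and $\mathcal D$
the ring of differential operators over $\mathbb K$. A linear system defines a
finitely generated $\mathcal D$-module, with the unknowns as generators and the
equations as relations. Its characteristic variety $\Ch$ is the support of the
associated graded module. This is a cone of covectors $(\tau,\xi,\eta)$, dual to
$(t,x,y)$, over the algebraic closure of $\mathbb K$. We use the following
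properties.
\begin{enumerate}
\item[(a)] $\Ch$ does not depend on the weights given to the unknowns. The number of
independent derivatives of order at most $l$ grows like $l^{\dim\Ch}$.
\item[(b)] The characteristic variety of a module is the union of those of a
submodule and of the quotient.
\item[(c)] If the symbol sequence of a complex of operators is exact at a covector,
this covector is not in $\Ch$ of the corresponding homology module. In particular,
a covector at which the symbol of a system is injective is not in its $\Ch$.
\item[(d)] If the symbol of a square system has nonzero determinant, $\Ch$ is the
zero set of this determinant.
\end{enumerate}
Throughout, $|\xi|^2=\xi\cdot\xi$ denotes the bilinear square.

Fix an analytic solution. Let $\mathcal P$ be the module of \eqref{eq:inv}, and
$\mathcal M$ the module of the same system without $Z$ and without the last
equation. The symbol determinant of the linearization of \eqref{eq:ns} is
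$\pm\mu^2|\xi|^6$ for $\mu>0$, where $p'$ is counted as a first derivative of $u'$.
For $\mu=0$ it is $\pm(\tau+u\cdot\xi)^2|\xi|^2$. By (d), applied in the variables $z$,
\begin{equation}
\Ch\mathcal M=
\begin{cases}
\{\eta=0,\ |\xi|^2=0\},&\mu>0,\\
\{\eta=0,\ |\xi|^2=0\}\cup\{\eta=0,\ \tau+u\cdot\xi=0\},&\mu=0 .
\end{cases}
\label{eq:chM}
\end{equation}
Each set in braces is irreducible of dimension three. By (a), faithfulness means
$\dim\Ch\mathcal P\le2$.

\begin{proof}[Proof of Theorem \ref{th:faith}]
The cokernel of the natural map $\mathcal M\to\mathcal P$ is the module of the
Killing equations, whose symbol is injective at all nonzero covectors. Hence
$\Ch\mathcal P\subset\Ch\mathcal M$. No component of \eqref{eq:chM} lies in the
hypersurface $\xi_3\,(\xi\cdot m\xi)=0$, so it suffices to show that
$\Ch\mathcal P$ does.

Count $p'$ and $Z$ as first derivatives of $u'$. The variation of the second line of
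\eqref{eq:gal} is zero in $\mathcal M$, so both metrics may be treated as Riemann
extensions. Adjoin to \eqref{eq:inv} its consequence $R'=L_ZR$ for the curvature
tensor. Let $(\hat u,\hat p,\hat Z)$ lie in the kernel of the symbol at a covector
$\alpha=(\tau,\xi,0)$ with $\xi_3\,(\xi\cdot m\xi)\ne0$.

The terms of highest weight in $g'$ are multiples of $dt^2$. So the symmetric product
of $\alpha$ and $g(\hat Z,\cdot)$ is a multiple of $dt^2$. As $\xi\ne0$, this forces
$\hat Z=0$. The second line of \eqref{eq:curv} now gives
$\xi_j\hat X^l_k=\gamma m_{jk}\hat b^l$, where $\hat X$ and $\hat b$ are the symbols
of the variations of $X$ and $b$. For fixed $l$ the left side has rank at most one,
and the right side has rank zero or three. Hence $\hat X=0$.

For \eqref{eq:gal} this says $\hat u\otimes\xi=0$, so $\hat u=0$. For \eqref{eq:8d}
it says that $\xi\wedge m\hat u$ is a multiple of the $2$-form $mX_1$, that is, of
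$dx^1\wedge dx^2$. Exterior multiplication by $\xi$ shows that the multiple is zero,
because $\xi_3\neq0$. Thus $\hat u$ is proportional to $m\xi$, and
$\xi\cdot\hat u=0$ gives $\hat u=0$. In both cases the momentum equation then gives
$\hat p=0$. By (c), $\alpha\notin\Ch\mathcal P$.
\end{proof}

\section{The least dimension for the Euler equations}

For a local construction let $E^{ab}=g^{-1}(dz^a,dz^b)$ be the space-time block of
the inverse metric.

\begin{theorem}\label{th:euler}
For a faithful local construction the following holds on every analytic solution.
\begin{enumerate}
\item[(i)] If $\mu=0$, then $E=0$. The metric has at least four positive and four
negative squares. Hence the least dimension of a faithful local construction for the
Euler equations is eight.
\item[(ii)] If $\mu>0$, then $E=\lambda\operatorname{diag}(0,1,1,1)$ for some
function $\lambda$.
\end{enumerate}
\end{theorem}

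We shall differentiate identities that hold only on solutions. This is legitimate
because \eqref{eq:ns} has a Cauchy--Kovalevskaya form. For $\mu=0$ one takes any
non-characteristic hyperplane. For $\mu>0$ one solves $\partial_1\dv u=0$ for
$\partial_1^2u^1$, and the momentum equations for $\partial_1p$,
$\partial_1^2u^2$ and $\partial_1^2u^3$. The free data on $x^1=\mathrm{const}$ are
then $u$, $p$, $\partial_1u^2$ and $\partial_1u^3$. The finite jets of analytic
solutions thus form an analytic manifold, parametrized by Taylor coefficients of the
data.

Now suppose that an analytic relation between $z$, $y$ and finitely many derivatives
holds on all analytic solutions. Then its linearization is zero in $\mathcal M$.
Moreover, if a real or complex analytic perturbation of a solution satisfies
\eqref{eq:ns} to some order in the small parameters, it satisfies the relation to the
same order.

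\begin{proof}[Proof of Theorem \ref{th:euler}]
Let $\mathcal E$ be the module of the linearized Einstein equations at $g$, with an
arbitrary symmetric tensor as unknown. Substituting $g'$ for this tensor defines a map
$f_1:\mathcal E\to\mathcal M$. Substituting $L_Zg$ defines a map
$f_2:\mathcal E\to\mathcal D^n$. By definition
\[
\mathcal P=(\mathcal M\oplus\mathcal D^n)\big/\{(f_1(v),-f_2(v)):v\in\mathcal E\}.
\]
So the kernel of $\mathcal M\to\mathcal P$ is $f_1(\ker f_2)$, and (b) gives
\[
\Ch\mathcal M\subset\Ch\mathcal P\cup\Ch(\ker f_2).
\]

The module $\ker f_2$ is the homology module of the complex formed by the Killing
operator and the linearized Ricci operator. At a covector $\alpha$, the symbol of the
latter sends a symmetric tensor $v$ to
\[
-\tfrac12\bigl(g^{-1}(\alpha,\alpha)\,v+(\tr v)\,\alpha\otimes\alpha
-\alpha\otimes v(\alpha^\sharp)-v(\alpha^\sharp)\otimes\alpha\bigr).
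\]
If $g^{-1}(\alpha,\alpha)\ne0$, every $v$ in the kernel is the symmetric product of
$\alpha$ and a covector, so the symbol sequence is exact. By (c), $\Ch(\ker f_2)$
lies in the null cone of $g$.

Since $\dim\Ch\mathcal P\le2$, each component of \eqref{eq:chM} lies in the null cone.
The quadratic form $E(\tau,\xi)$ is therefore divisible by $|\xi|^2$, which proves
(ii). For $\mu=0$ it is also divisible by $\tau+u\cdot\xi$, and so it vanishes. The
four covectors $dz^a$ then span a totally null space. Together with Theorems
\ref{th:8} and \ref{th:faith} this proves (i).
\end{proof}

\section{The least dimension for the Navier--Stokes equations}

\begin{theorem}\label{th:ns}
For every $\mu>0$ the least dimension of a faithful invariant local construction is
eight.
\end{theorem}

Here the characteristics are not enough, since Theorem \ref{th:euler}(ii) allows
$\lambda\ne0$ from dimension five on. We shall use the convective term of
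\eqref{eq:ns}. It forces a certain self-adjoint operator to have the eigenvalue
$-1/\mu$, and below dimension eight this contradicts the Raychaudhuri equation.

\subsection*{The Ricci tensor when $\lambda\neq0$}

Let $g$ be a metric with $E=\lambda\operatorname{diag}(0,1,1,1)$ and
$\lambda=e^{-2\varphi}>0$. We split it in the manner of Kaluza--Klein theory without
isometries; compare \cite{Y}. The leaves $x=\mathrm{const}$, with coordinates $(t,y)$,
carry a nondegenerate induced metric $q$. The gradient of $x^i$ is $\lambda H_i$,
where $H_i=\partial_i+A_i$ and the vector fields $A_i$ are tangent to $Y$. The $H_i$ are
orthogonal to the leaves, and $g(H_i,H_j)=\lambda^{-1}\delta_{ij}$. The gradient
$\ell$ of $t$ is nonzero, null and tangent to $Y$. Put
\[
F_{ij}=[H_i,H_j]=\partial_iA_j-\partial_jA_i+[A_i,A_j].
\]
For a vector field $V$ whose flow maps leaves to leaves, define on the leaves
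\[
K_V=\tfrac12q^{-1}L_Vq,\qquad \kappa_V=\tr K_V+V\varphi,\qquad
\Phi(V)=\tr K_V^2+(V\varphi)^2,
\]
\[
T_V=2\bigl(K_V-(V\varphi)\,\mathrm{id}\bigr)=(\lambda q)^{-1}L_V(\lambda q).
\]
For $V=H_i$ we write $K_i$, $\kappa_i$, $T_i$. An index $\zeta$ denotes contraction
with a constant vector $\zeta\in\mathbb C^3$.

\begin{lemma}\label{lem:ric}
If $g$ is Ricci-flat, then for every $\zeta$ with $|\zeta|^2=0$
\begin{equation}
H_\zeta(\lambda\kappa_\zeta)+\lambda\,\Phi(H_\zeta)
+\tfrac12\lambda^2\sum_jq(F_{\zeta j},F_{\zeta j})=0 .
\label{eq:ray}
\end{equation}
Moreover, as an identity of $1$-forms on the leaves,
\begin{equation}
\sum_j(L_{H_j}+\kappa_j)(\lambda qF_{ji})+e^{-\varphi}\dv_q(e^{\varphi}qT_i)
-2e^{\varphi}d(e^{-\varphi}\kappa_i)=0 .
\label{eq:vec}
\end{equation}
\end{lemma}

\begin{proof}
Let $S_i=\frac12L_{\lambda H_i}g$ be the Hessian of $x^i$. For $V$, $W$ tangent to the
leaves,
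\begin{align*}
S_i(V,W)&=\lambda\,q(K_iV,W),\\
S_i(H_j,V)&=-\tfrac12\lambda\,q(F_{ij},V)-\delta_{ij}V\varphi,\\
S_i(H_j,H_k)&=\delta_{jk}H_i\varphi-\delta_{ik}H_j\varphi-\delta_{ij}H_k\varphi .
\end{align*}
Hence $\Box x^i=\lambda\kappa_i$, and for null $\zeta$
\[
|S_\zeta|_g^2=\lambda^2\Phi(H_\zeta)+\tfrac12\lambda^3\sum_jq(F_{\zeta j},F_{\zeta j}).
\]
In a Ricci-flat space, a function $f$ with null gradient satisfies the Raychaudhuri
equation $(\nabla f)(\Box f)+|\nabla^2f|^2=0$, by Bochner's formula. For
$f=\zeta\cdot x$ this is \eqref{eq:ray}.

Ricci-flatness also gives $\dv S_i=d\,\Box x^i$. We evaluate the left side on $V$ by
the identity $(\dv S_i)(V)=\dv(S_iV)-\frac12\langle S_i,L_Vg\rangle$. Here
\[
\dv W=\dv_qW+3W\varphi,\qquad \dv H_j=\tr K_j+3H_j\varphi,
\]
\[
\tfrac12\langle S_i,L_Vg\rangle=\lambda\Bigl(\tr K_iK_V
+\sum_jS_i(H_j,[H_j,V])+(H_i\varphi)V\varphi\Bigr).
\]
The restriction of $\dv S_i$ to a leaf is therefore
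\[
\lambda\Bigl(e^{-\varphi}\dv_q(e^\varphi qK_i)
+\sum_j(L_{H_j}+\kappa_j)\bigl(S_i(H_j,\cdot)\bigr)-(H_i\varphi)\,d\varphi\Bigr).
\]
Insert the value of $S_i(H_j,\cdot)$, subtract $d(\lambda\kappa_i)$ and multiply by
$2/\lambda$. The result is \eqref{eq:vec}.
\end{proof}

\subsection*{Perturbations of the state of rest}

In the next lemma the dimension is arbitrary, and $q$, $\varphi$, $\ell$ and the
quantities formed from them are those of the state of rest.

\begin{lemma}\label{lem:CD}
Let $\mu>0$. Consider a faithful invariant construction for which $\rho$ is trivial and
$\lambda>0$ at rest. There are real vector fields $C$ and $D$ on $Y$ such that, with
$T=T_C$,
\begin{enumerate}
\item[(i)] $C\not\equiv0$, $\quad TC=-\mu^{-1}C$, $\quad TD=\mu^{-1}D$;
\item[(ii)] $\Phi(C)=0$ and $\lambda\,q(C,C)=2\Phi(D)$;
\item[(iii)] $C$ and $\ell$ are linearly independent at some point.
\end{enumerate}
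If the construction also commutes with $(t,x,y)\mapsto(t,-x,y)$, then $D\equiv0$.
\end{lemma}

\begin{proof}
\emph{Step 1: one wave.} For arbitrary fields near rest, define $q$ by restriction,
$A_i$ by the orthogonality of $H_i$ to the leaves, and $\lambda=\frac13\sum E^{ii}$.
These are analytic functions of $y$ and of the derivatives of $(u,p)$. On solutions they
determine $g$. Under rotations $q$ and $\varphi$ are scalars and $A=(A_i)$ is a vector.
So at rest $A=0$, and the coefficients of $q$ and $\varphi$ depend only on $y$.

By the invariant theory of $SO(3)$, the first variations of $q$ and $\varphi$ involve only
$\dv u'$ and $p'$, and
\begin{equation}
A'=\mathbf C(\partial_t,\Delta)\,u'+\mathbf D(\partial_t,\Delta)\curl u'
+\nabla(\text{terms in $\dv u'$ and $p'$}).
\label{eq:Alin}
\end{equation}
Here $\mathbf C$ and $\mathbf D$ are polynomials whose coefficients are vector fields
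tangent to the leaves and depending only on $y$. Invariance under $x\mapsto-x$ would
give $\mathbf D=0$. Put
\[
C_w=\mathbf C(\mu w,w),\qquad D_w=\mathbf D(\mu w,w),\qquad C=C_0,\qquad D=D_0 .
\]
The linearized equations have the complex solutions
\begin{equation}
u'=a\,e^{\xi\cdot x+\mu wt},\qquad p'=0,\qquad w=|\xi|^2,\quad \xi\cdot a=0 .
\label{eq:wave}
\end{equation}
For them $q'=0$, $\varphi'=0$ and $A'=(C_wa+D_w\,\xi\times a)e^{\xi\cdot x+\mu wt}$.
Since $A_i$ is tangent to $Y$ on solutions, so are $C_w$ and $D_w$. At first order
\eqref{eq:ray} reads $(\zeta\cdot\xi)\kappa'_\zeta=0$ for all null $\zeta$. Thus
$\kappa_i'=0$ for $\xi\ne0$, and by continuity for all $\xi$. In particular
$\kappa_C=0$.

The polynomials $C_w$ and $D_w$ do not both vanish identically. Otherwise all the waves
\eqref{eq:wave} would solve \eqref{eq:inv} with $Z=0$. The spatial derivatives of the
first component of $u'$ would then be linearly independent in $\mathcal P$, giving
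$d(l)\ge\binom{l+3}{3}$, contrary to faithfulness.

\emph{Step 2: two waves.} Consider a perturbation of rest whose first-order part is a sum
of waves \eqref{eq:wave}. Then $q$, $\varphi$ and $\kappa_i$ change only at second order.
Put $f_{ji}=\partial_jA_i-\partial_iA_j$. Up to terms of third order, \eqref{eq:vec}
becomes
\begin{equation}
\Delta A_i+\mathcal QA_i+\sum_j\bigl(\partial_j[A_j,A_i]+[A_j,f_{ji}]+T_{A_j}f_{ji}\bigr)
=\partial_i\Psi .
\label{eq:second}
\end{equation}
The term $\Psi$ collects $\sum_j\partial_jA_j$ and the second-order variations of $q$ and
$\varphi$. The linear operator
\[
\mathcal QV=(\lambda q)^{-1}\bigl(e^{-\varphi}\dv_q(e^\varphi qT_V)
-2e^\varphi d(e^{-\varphi}\kappa_V)\bigr)
\]
acts along the leaves, and its coefficients depend only on $y$.

Let $\e_1,\e_2,\e_3$ be the standard basis, $\zeta=\e_1+i\e_2$ and
$a=a_2\e_2+a_3\e_3$. For parameters $s$ and $k$ put
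\[
\xi=s\zeta+k\e_1,\qquad w=|\xi|^2=k^2+2sk,\qquad \tau=\mu k^2,
\]
and take
\[
u=\varepsilon_1\zeta e^{s\zeta\cdot x}+\varepsilon_2a\,e^{kx^1+\tau t}
+\varepsilon_1\varepsilon_2\hat u\,e^{\xi\cdot x+\tau t},\qquad
p=\varepsilon_1\varepsilon_2\hat p\,e^{\xi\cdot x+\tau t}.
\]
This solves \eqref{eq:ns} modulo $\varepsilon_1^2$ and $\varepsilon_2^2$ provided that
\begin{equation}
\mu(w-k^2)\hat u=c+\xi\hat p,\qquad \xi\cdot\hat u=0,\qquad
\text{where } c=ka+s(a\cdot\zeta)\zeta .
\label{eq:hat}
\end{equation}
These equations are solvable whenever $skw\neq0$.

The amplitudes of $A$ at the orders $\varepsilon_1$ and $\varepsilon_2$ are $C\zeta$ and
$B=C_{k^2}a+kD_{k^2}\,\e_1\times a$. From now on $\mathcal Q$ acts on amplitudes, with
$\partial_t$ replaced by $\tau$; it does not depend on $s$. At order $\varepsilon_2$,
equation \eqref{eq:second} gives
\begin{equation}
(k^2+\mathcal Q)C_{k^2}=(k^2+\mathcal Q)D_{k^2}=0 .
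\label{eq:first}
\end{equation}

We claim that, modulo multiples of $\xi$, the amplitude of $A$ at order
$\varepsilon_1\varepsilon_2$ is
\begin{equation}
\Pi(s,k)+C_{k^2}\hat u+D_{k^2}\,\xi\times\hat u,
\qquad \Pi\ \text{polynomial in }(s,k),\quad \Pi(0,0)=0 .
\label{eq:Pi}
\end{equation}
This is where locality is used. The amplitude is the sum of two parts. The first is the
second differential of $A$, evaluated on the two waves. It is polynomial in $(s,k)$. Its
value at the origin comes from a symmetric $SO(3)$-equivariant bilinear map
$\mathbb R^3\times\mathbb R^3\to\mathbb R^3$, and every such map is zero. The second part is
\eqref{eq:Alin} applied to $(\hat u,\hat p)$. Replacing the argument $w$ of $\mathbf C$ and
$\mathbf D$ by $k^2$ changes it by polynomial multiples of $(w-k^2)\hat u$ and
$(w-k^2)\xi\times\hat u$. By \eqref{eq:hat}, modulo $\xi$ these are polynomials that vanish
at the origin. This proves \eqref{eq:Pi}.

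The first wave has $f_{ji}=0$. So the amplitude of the quadratic terms of
\eqref{eq:second} at order $\varepsilon_1\varepsilon_2$ is
\[
k[C,B]-s[C,\zeta\cdot B]\,\zeta+k\bigl([C,\cdot\,]+T\bigr)\bigl(B-(\zeta\cdot B)\e_1\bigr)
=kJB-kT(\zeta\cdot B)\,\e_1-[C,\zeta\cdot B]\,\xi,
\]
where $JV=2[C,V]+TV$. With \eqref{eq:hat}, \eqref{eq:first} and \eqref{eq:Pi} we obtain
\begin{equation}
(k^2+2sk+\mathcal Q)\Pi+\mu^{-1}\bigl(C_{k^2}c+D_{k^2}\,\xi\times c\bigr)
+kJB-kT(\zeta\cdot B)\,\e_1\equiv0\pmod\xi .
\label{eq:key}
\end{equation}
We contract this with the two vectors $\e_3$ and $\nu=\e_3\times\xi=(-is,k+s,0)$, which are
orthogonal to $\xi$. The resulting identities are polynomial, so they hold for all $s$
and $k$.

Since $c_3=ka_3$, $(\xi\times c)_3=k^2a_2$ and $B_3=a_3C_{k^2}+ka_2D_{k^2}$, contraction
with $\e_3$ gives
\[
(k^2+2sk+\mathcal Q)\Pi_3+k(J+\mu^{-1})B_3=0 .
\]
Fix $k\ne0$. The second term does not depend on $s$, while the first has positive degree
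in $s$ unless $\Pi_3=0$. So both terms vanish. As $a_2$, $a_3$ and $k$ are arbitrary,
\begin{equation}
JC_{k^2}=-\mu^{-1}C_{k^2},\qquad JD_{k^2}=-\mu^{-1}D_{k^2}\qquad\text{for all }k .
\label{eq:J}
\end{equation}
If $C\equiv0$, then $J=0$, and \eqref{eq:J} contradicts Step 1. Hence $C\not\equiv0$. At
$k=0$, \eqref{eq:J} gives $TC=-\mu^{-1}C$.

Now take $a=\e_3$. Then $\nu\cdot c=0$, $\nu\cdot(\xi\times c)=-kw$,
$\nu\cdot B=-k(k+s)D_{k^2}$ and $\zeta\cdot B=-ikD_{k^2}$. Contracting \eqref{eq:key} with
$\nu$ and using \eqref{eq:J}, we find
\[
(k^2+2sk+\mathcal Q)(\nu\cdot\Pi)+k^2s\,(T-\mu^{-1})D_{k^2}=0 .
\]
Comparison of the powers of $s$ shows that $\nu\cdot\Pi$ does not depend on $s$ and equals
$-\frac k2(T-\mu^{-1})D_{k^2}$. But $\nu\cdot\Pi$ vanishes to second order at the origin,
because both factors vanish there. Therefore $TD=\mu^{-1}D$, and (i) is proved.

\emph{Step 3: the Couette flow.} The fields $u=\varepsilon x^3\e_1$, $p=0$ solve
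\eqref{eq:ns}, and their metric does not depend on $x^1$, $x^2$. This flow is the
derivative at $k=0$ of the wave $\varepsilon\e_1e^{kx^3+\mu k^2t}$. By Step 1, the changes
of $q$, $\varphi$ and $\kappa_i$ are $O(\varepsilon^2)$, and for $\zeta=\e_1+i\e_2$
\[
A_\zeta=\varepsilon(x^3C+iD)+O(\varepsilon^2),\qquad
F_{\zeta j}=-\varepsilon\delta_{j3}C+O(\varepsilon^2).
\]
The first term of \eqref{eq:ray} is $A_\zeta(\lambda\kappa_\zeta)=O(\varepsilon^3)$. The terms
of order $\varepsilon^2$ give
\[
\Phi(x^3C+iD)+\tfrac12\lambda\,q(C,C)=0\qquad\text{for all }x^3 .
\]
The leading and the constant coefficient of this quadratic polynomial in $x^3$ give (ii).

\emph{Step 4: independence of $C$ and $\ell$.} Suppose that $C=f\ell$, and work where
$f\ne0$. Let a dot denote the derivative along $\ell$. Let $S$ be the Hessian of $t$ for $q$,
and put $\vartheta=\Box t=\tr S+3\dot\varphi$. Since $\ell$ is a null gradient, $S\ell=0$.
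The Raychaudhuri equation for $t$ is $\dot\vartheta+\tr S^2+3\dot\varphi^2=0$. From
$\frac12L_Cq=fS+\frac12(df\otimes dt+dt\otimes df)$ we get
\[
\kappa_C=\dot f+f(\vartheta-2\dot\varphi),\qquad T\ell=(\dot f-2f\dot\varphi)\ell,\qquad
\Phi(C)=-f^2(\dot\vartheta+2\dot\varphi^2)+\tfrac12\dot f^2 .
\]
The relations $\kappa_C=0$ and $TC=-\mu^{-1}C$ give $f\vartheta=\mu^{-1}$, and then
$\dot\vartheta/\vartheta=-\dot f/f=\vartheta-2\dot\varphi$. Consequently
\[
\Phi(C)=f^2\Bigl(-\vartheta(\vartheta-2\dot\varphi)-2\dot\varphi^2
+\tfrac12(\vartheta-2\dot\varphi)^2\Bigr)=-\tfrac12f^2\vartheta^2=-\frac1{2\mu^2}.
\]
This contradicts (ii), and proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ns}]
Dimension eight is attained by \eqref{eq:gal}. Suppose that a faithful invariant
construction has dimension $n\le7$. There is then no totally null space of dimension four,
so the function $\lambda$ of Theorem \ref{th:euler} has no zeros. After replacing $g$ by
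$-g$ if necessary, $\lambda>0$ at rest.

The representation $\rho$ has dimension at most three, so it is trivial or standard. At
rest, the value of $\ell$ at $x=0$, $y=0$ is a nonzero vector tangent to $Y$ and fixed by
all rotations. Hence $\rho$ is trivial, and Lemma \ref{lem:CD} applies.

The leaves have dimension at most four, and $T$ is self-adjoint for $q$. Since $C$ and $D$
are tangent to $Y$ and $dt$ is null,
\[
q(C,\ell)=q(D,\ell)=0,\qquad q(T\ell,\ell)=-(L_Cq^{-1})(dt,dt)=0 .
\]
We claim that at some point $C\ne0$ and all eigenvalues of $T$ are real.

Suppose first that $D\not\equiv0$. By analyticity there is a point where $C$ and $D$ are
both nonzero. They are eigenvectors for two distinct real eigenvalues. If $T$ had a non-real
eigenvalue there, the leaf would have dimension four. The real invariant plane of the two
conjugate eigenvalues would be orthogonal to $C$ and $D$ and complementary to their span.
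It would thus be nondegenerate and contain $\ell$. In such a plane
$q(T\ell,\ell)=q(\ell,\ell)=0$ forces $T\ell\in\mathbb R\ell$. This is impossible, as the
plane contains no real eigenvector.

Suppose next that $D\equiv0$. Then $C$ is null by Lemma \ref{lem:CD}(ii). At the point
given by Lemma \ref{lem:CD}(iii), $C$ and $\ell$ span a totally null plane $\Lambda$. So the
leaf has dimension four and $\Lambda=\Lambda^\perp$. Since $q(T\ell,\ell)=0$ and
$q(T\ell,C)=q(\ell,TC)=0$, the plane $\Lambda$ is invariant. It contains the real eigenvector
$C$, so both eigenvalues of $T|_\Lambda$ are real. On the quotient by $\Lambda$, which is
dual to $\Lambda$, the operator $T$ acts as the transpose of $T|_\Lambda$. This proves the
claim.

At such a point the eigenvalues of $K_C=\frac12T+(C\varphi)\,\mathrm{id}$ are real as well.
The equation $\Phi(C)=\tr K_C^2+(C\varphi)^2=0$ shows that they all vanish and that
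$C\varphi=0$. So $T$ is nilpotent, which contradicts $TC=-\mu^{-1}C$.
\end{proof}

\section{Application to Lorentzian metrics}

The metric of \cite{BKLS} is given by a local formula. It commutes with translations,
rotations and reflections, and its extra coordinate is a scalar. No faithful formula with
these symmetries can be exact, however many derivatives and scalar coordinates are added.

\begin{theorem}
Let $\mu>0$. A faithful invariant local construction which has trivial $\rho$ and commutes
with $(t,x,y)\mapsto(t,-x,y)$ is neither Riemannian nor Lorentzian, whatever its dimension.
For $\mu=0$ this holds for every faithful local construction.
\end{theorem}

\begin{proof}
A Riemannian or Lorentzian metric has no totally null plane. For $\mu=0$ this contradicts
Theorem \ref{th:euler}(i). For $\mu>0$ it implies that $\lambda$ has no zeros. After a change
of sign of $g$ if necessary, Lemma \ref{lem:CD} applies with $D\equiv0$. Then $C$ is null and
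orthogonal to $\ell$, and at some point it is independent of $\ell$. There $C$ and $\ell$ span
a totally null plane, a contradiction.
\end{proof}

The theorem does not concern correspondences that are nonlocal, or that involve infinitely
many derivatives as in \cite{CMST}.

\section{Conclusion}

The Navier--Stokes system is the condition of Ricci-flatness for the Riemann extension of a
connection on space-time itself, which lowers the dimension from fourteen to eight. Among
faithful local constructions, eight is optimal for the Euler equations, and hence for any
family of constructions that covers all $\mu\ge0$. For each single $\mu>0$ it is optimal
among the invariant constructions. One case is not decided here. For a single $\mu>0$ and
without invariance, Theorem \ref{th:euler} excludes dimension four, since $E$ is degenerate,
but the dimensions five, six and seven remain open.

\end{document}
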